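\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\sac}{\sigma_{\mathrm{ac}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\wT}{\widetilde T}
\newcommand{\wJ}{\widetilde J}
\newcommand{\hT}{\widehat T}
\newcommand{\hJ}{\widehat J}

\begin{document}

\title{\itshape Essential and absolutely continuous spectra of critical indefinite transmission problems}
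\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The operator $-\operatorname{div}\varepsilon\nabla$, where $\varepsilon$ jumps from $-1$ to $+1$ across a smooth closed hypersurface $\Sigma$ in a bounded domain in $\R^n$, has a natural selfadjoint realization. For $n\ge3$ it is known from work of Cacciapuoti, Pankrashkin and Posilicano that its resolvent is compact when $\Sigma$ is strictly convex, and that $0$ is in the essential spectrum when $\Sigma$ has a flat piece. We characterize the interfaces that give a compact resolvent, and we show that for a generic interface with a saddle point the essential spectrum is the whole real line. In $\R^3$ this holds for all but countably many members of any family of parallel surfaces with a point of negative curvature.

We also show that the absolutely continuous spectrum is the whole real line as soon as a certain flow, determined by the curvature, has a trapping region. In $\R^3$ this is ensured by a stable condition at a single point of $\Sigma$.

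The proofs combine a Kre\u\i n-type formula, refined so that it holds modulo trace class operators, with an analysis of a non-elliptic first-order pseudodifferential operator on $\Sigma$.

\medskip\noindent
{\it AMS Subject Classification:} 35J25, 35P05, 35S05, 47A10, 47B25.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$ ($n\ge3$) be a bounded smooth open set, and let $\Omega_-$ be a nonempty smooth open set with $\overline\Omega_-\subset\Omega$. Put $\Omega_+=\Omega\setminus\overline\Omega_-$ and $\Sigma=\partial\Omega_-$, and let $\nu$ be the unit normal on $\Sigma$ pointing out of $\Omega_-$. With $\varepsilon=\pm1$ on $\Omega_\pm$, the expression $-\operatorname{div}\varepsilon\nabla$ defines a symmetric operator $A_0$ in $H=L_2(\Omega)$. It acts as $\mp\Delta$ on $u_\pm=u|_{\Omega_\pm}$, and its domain is
\begin{equation}\label{1.1}
D(A_0)=\{u\mid u_\pm\in H^2(\Omega_\pm),\ u|_{\partial\Omega}=0,\ u_+=u_-\text{ and }\partial_\nu u_+=-\partial_\nu u_-\text{ on }\Sigma\}.
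\end{equation}
This is the basic model of an inclusion of negative permittivity. If $\varepsilon=-1$ is replaced by any other negative constant, the transmission problem is elliptic and the spectrum is discrete; see \cite{BDR99,CPP19}. In the critical case considered here, ellipticity fails at every point of $\Sigma$.

It is known that the spectrum then depends on the shape of $\Sigma$. The solvability of the critical problem for strictly convex interfaces was studied by Ola \cite{O95} and Nguyen \cite{N16}. Behrndt and Krej\v ci\v r\'\i k \cite{BK18} treated a rectangle cut by a segment and found an eigenvalue of infinite multiplicity at $0$. The general smooth case was taken up by Cacciapuoti, Pankrashkin and Posilicano \cite{CPP19}, with the opposite sign convention for $\varepsilon$. They showed that $A_0$ is essentially selfadjoint, and that in the plane its closure $A$ has essential spectrum $\{0\}$. For $n\ge3$ they showed that $A$ has compact resolvent if the components of $\Sigma$ are strictly convex, and that $0\in\sess(A)$ if $\Sigma$ has a flat piece. Eigenvalues and resonances near zero for sign-indefinite transmission conditions have recently been studied by Mantile and Posilicano \cite{MP26}.

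These results leave open what the essential spectrum is for other shapes, such as a torus or a bean in $\R^3$. To our knowledge, no interface was known for which it contains a nonzero point. The present paper deals with this question, and with the nature of the spectrum.

Let $\II(v,v)=d\nu(v)\cdot v$ be the second fundamental form of $\Sigma$, and define on $T^*\Sigma\setminus0$
\begin{equation}\label{1.2}
q(x,\xi)=|\xi|\,p(x,\xi),\qquad p(x,\xi)=\tr\bigl(\II_x|_{\ker\xi}\bigr).
\end{equation}
The integral curves of the Hamilton field $H_q$ that lie in $\{q=0\}$ are called null bicharacteristics. We call $x$ a {\it saddle point} if $p(x,\cdot)$ takes both signs. For $n=3$, $p$ is the normal curvature in the direction $\ker\xi$. The saddle points are then the points of negative Gaussian curvature, and there the null bicharacteristics lie over the asymptotic lines. We obtain the following.

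\smallskip
1) $A$ has compact resolvent if and only if $q$ has no zeros. For $n=3$ this means that the Gaussian curvature of $\Sigma$ is everywhere positive.

\smallskip
2) If $\Sigma$ has a saddle point, $\sess(A)$ is unbounded from above and from below. If at least one null bicharacteristic is neither closed nor stationary, then
\begin{equation}\label{1.3}
\sess(A)=\R .
\end{equation}
Thus the equation $(A-\lambda)u=f$ is then not Fredholm for any real $\lambda$.

\smallskip
3) In the presence of a saddle point, \eqref{1.3} is the rule. For $n=3$ it holds for all but countably many of the nearby surfaces parallel to $\Sigma$. For $n\ge4$ it holds for a residual set of smooth perturbations of $\Sigma$.

\smallskip
4) If the flow on the set of directions where $q=0$ has a trapping region, the absolutely continuous spectrum satisfies
\begin{equation}\label{1.4}
\sac(A)=\R,
\end{equation}
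although $\Omega$ is bounded. An example is the surface $x^4+(y+x^2)^2+z^2=1$, together with all surfaces sufficiently close to it.

\smallskip
When $q$ has zeros but all null bicharacteristics are closed or stationary, we obtain only the information in 1) and 2). We do not determine $\sess(A)$ in that case.

The starting point is the idea of Grubb \cite{G11}, based on \cite{G68}. A realization is described by an operator $T$ in a space of null-solutions, a Kre\u\i n-type formula exhibits $T^{-1}$ as the noncompact part of the inverse, and hence the essential spectrum of $T$ passes to the realization. In \cite{G11}, $T$ is chosen freely in order to produce a given spectrum. Here it is dictated by the geometry, and its spectrum has to be found. The reduction to a pseudodifferential operator on $\Sigma$, its principal symbol, and the consequence that ellipticity gives discreteness are already in \cite{CPP19}. A related reduction was used for Dirac operators with critical shell interactions by Benhellal and Pankrashkin \cite{BP24}; there the boundary operator has order $0$ and produces a bounded interval of essential spectrum.

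The quasimodes in Section \ref{Ess} go back to Duistermaat and H\"ormander \cite{DH72}. That attractors can create absolutely continuous spectrum on a closed manifold is known for operators of order $0$ from the works of Colin de Verdi\`ere and Saint-Raymond \cite{CS20}, Colin de Verdi\`ere \cite{C20} and Dyatlov and Zworski \cite{DZ19}. They make global assumptions on the flow and obtain much finer information. Our argument in Section \ref{Ac} is different and needs only one trapping region.

\section{Description of the operator}\label{Descr}

We begin with the decoupled problem. Let $A_1$ be the orthogonal sum of the Dirichlet realizations of $-\Delta$ in $\Omega_+$ and of $\Delta$ in $\Omega_-$. It is selfadjoint, and $G=A_1^{-1}$ is compact. Let $K$ be the Poisson operator sending $\varphi$ to the function that is harmonic in $\Omega_+\cup\Omega_-$, equals $\varphi$ on both sides of $\Sigma$, and vanishes on $\partial\Omega$. It maps $H^{s-\frac12}(\Sigma)$ continuously into $H^s(\Omega_+)\oplus H^s(\Omega_-)$. With $n_\pm=\mp\nu$ denoting the exterior normals of $\Omega_\pm$, the Dirichlet-to-Neumann operators are $\Lambda_\pm\varphi=\partial_{n_\pm}(K\varphi)_\pm$.

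All pseudodifferential operators ($\psi$do's) on $\Sigma$ below are classical, unless they are called semiclassical. We use two standard facts.

(a) The $\Lambda_\pm$ are symmetric $\psi$do's of order $1$, and $\Lambda_\pm-(-\Delta_\Sigma)^{1/2}$ has order $0$ and principal symbol $\pm\frac12p$. See \cite[Ch.\ 12, Prop.\ C.1]{T96}, and also \cite{CPP19}.

(b) For $k\ge0$, $K^*G^kK$ is a $\psi$do of order $-2k-1$. For $k=0$ its principal symbol is $|\xi|^{-1}$, each side of $\Sigma$ contributing one half. This follows from the composition rules of Boutet de Monvel \cite{B71}; see also \cite{G09}.

The outer boundary contributes only smoothing terms to these operators, since $K$ is smoothing after a cutoff away from $\Sigma$; cf.\ \cite[Sect.\ 3]{G11}.

The operator $K^*K$ is elliptic, positive and injective. By \cite{S67}, $N=(K^*K)^{-1/2}$ is therefore an invertible $\psi$do with principal symbol $|\xi|^{1/2}$. We set
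\begin{equation}\label{2.1}
J=KN,\qquad T=N(\Lambda_+-\Lambda_-)N .
\end{equation}
Then $J$ is an isometry of $L_2(\Sigma)$ onto a space of null-solutions, and $T$ is a symmetric $\psi$do of order $1$ with principal symbol $q$. A symmetric first-order $\psi$do on a closed manifold is essentially selfadjoint on $C^\infty$, by Friedrichs' mollifier lemma. We always identify it with its closure; thus $D(T)=\{w\in L_2(\Sigma)\mid Tw\in L_2(\Sigma)\}$.

The functions satisfying all conditions in \eqref{1.1} except the last one are those of the form $u=Gf+K\varphi$ with $f\in H$ and $\varphi\in H^{3/2}(\Sigma)$. For these, $\mp\Delta u_\pm=f_\pm$. Green's formula gives
\[
K^*f=\partial_{n_-}(Gf)_--\partial_{n_+}(Gf)_+ .
\]
The last condition in \eqref{1.1} reads $\partial_{n_+}u_+=\partial_{n_-}u_-$, so it is equivalent to $(\Lambda_+-\Lambda_-)\varphi=K^*f$. With $\varphi=Nw$, this becomes $Tw=J^*f$, where $w\in H^2(\Sigma)$. Passing to the closure only removes the regularity requirement on $w$, as in \cite{CPP19}:

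\begin{proposition}\label{P2.1}
$A_0$ is essentially selfadjoint, and its closure $A$ is given by
\begin{equation}\label{2.2}
D(A)=\{Gf+Jw\mid f\in H,\ w\in D(T),\ Tw=J^*f\},\qquad A(Gf+Jw)=f .
\end{equation}
\end{proposition}

\begin{proof}
Define $A$ by \eqref{2.2}. This is consistent, since $Gf+Jw=0$ makes $Gf$ harmonic in $\Omega_\pm$, so that $f=0$ and $w=0$. We have seen that $A_0\subset A$. Moreover $A$ is symmetric, because $(f,Gf'+Jw')=(f,Gf')+(Tw,w')$.

Let $u'\in D(A_0^*)$, and put $f'=A_0^*u'$ and $y=u'-Gf'$. Then $(f,y)=(w,J^*f')$ whenever $w\in C^\infty(\Sigma)$ and $J^*f=Tw$. Taking $w=0$, we see that $y\perp\ker J^*$, so $y=Jw'$ for some $w'\in L_2(\Sigma)$. Taking $f=JTw$, we find $(Tw,w')=(w,J^*f')$ for all smooth $w$, so $Tw'=J^*f'$. Hence $A_0^*\subset A$. It follows that $A\subset A^*\subset A_0^*\subset A$, which proves the assertion.
\end{proof}

When $T$ is invertible, \eqref{2.2} says that $A^{-1}=G+JT^{-1}J^*$, which is the formula used in \cite{G11}. In our case $T$ will usually not be invertible, so we take $z\in\mathbb C\setminus\R$ and consider $u=(A-z)^{-1}f$. By \eqref{2.2}, $u=v+Jw$, where $v=G(f+zu)$ and $Tw=J^*(f+zu)$. The latter equation can be written $(T-z)w=J^*(f+zv)$. Consequently,
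\begin{equation}\label{2.3}
(A-z)^{-1}=J(T-z)^{-1}J^*+\bigl(I+zJ(T-z)^{-1}J^*\bigr)\,G\,\bigl(I+z(A-z)^{-1}\bigr).
\end{equation}
The last term is compact. The first term on the right is unitarily equivalent to $(T-z)^{-1}\oplus0$. The two resolvents therefore have the same essential spectrum outside $0$, and we have shown:

\begin{theorem}\label{T2.2}
$\sess(A)=\sess(T)$.
\end{theorem}

\section{Decoupling techniques}\label{Dec}

A compact remainder is not enough to preserve absolutely continuous spectrum. We shall therefore correct $J$ and $T$ until the remainder is of trace class. This is possible because $G$ gains two orders on $\Sigma$, whereas $T$ loses only one.

By (b), $M_k=J^*G^kJ$ is a $\psi$do of order $-2k$, with $M_0=I$. Since $\|G^kJw\|^2=(M_{2k}w,w)$, we have that
\begin{equation}\label{3.1}
G^kJ:H^{-2k}(\Sigma)\to H\quad\text{is bounded.}
\end{equation}

\begin{proposition}\label{P3.1}
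There exist a symmetric first-order $\psi$do $\hT$ with principal symbol $q$ and a bounded operator $\hJ:L_2(\Sigma)\to H$ with the following properties: $I-\hJ^*\hJ$ has finite rank, $\hJ$ maps $D(\hT)$ into $D(A)$, and $A\hJ-\hJ\hT$ extends to a trace class operator.
\end{proposition}

\begin{proof}
Let $m=n+1$, and define
\[
T_0=T,\qquad T_{j+1}=T-\sum_{k=2}^mM_{k-1}T_j^k .
\]
The difference $T_1-T_0$ has order $\le0$. If $T_j-T_{j-1}$ has order $\le1-j$, then $M_{k-1}(T_j^k-T_{j-1}^k)$ has order $\le2-k-j\le-j$. By induction, $T_{j+1}-T_j$ has order $\le-j$ for all $j$. Thus $\wT=T_{m-1}$ has principal symbol $q$, and
\begin{equation}\label{3.2}
E=T-\sum_{k=1}^mM_{k-1}\wT^k=T_m-T_{m-1}\quad\text{has order}\le1-m .
\end{equation}

Put $Q_0=I$, $Q_1=\wT+E$, and $Q_k=\wT^k$ for $2\le k\le m$. Define
\[
\wJ=\sum_{k=0}^mG^kJQ_k ,
\]
which is bounded from $L_2(\Sigma)$ to $H$ by \eqref{3.1}. For smooth $w$ we have $\wJ w=Gf+Jw$ with $f=\sum_{k=1}^mG^{k-1}JQ_kw$, and $J^*f=Tw$ by \eqref{3.2}. Hence $\wJ w\in D(A)$ and $A\wJ w=f$. It follows that on $C^\infty(\Sigma)$,
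\begin{equation}\label{3.3}
R:=A\wJ-\wJ\wT=JE-GJE\wT-G^mJ\wT^{m+1}.
\end{equation}
By \eqref{3.1} and \eqref{3.2}, $R$ is bounded from $H^{-n}(\Sigma)$ to $H$. Since $\dim\Sigma=n-1$, it is of trace class on $L_2(\Sigma)$.

It remains to restore the symmetry. We have
\[
\wJ^*\wJ=\sum_{j,k\ge0}Q_j^*M_{j+k}Q_k,\qquad
\wJ^*A\wJ=\sum_{j\ge0,\,k\ge1}Q_j^*M_{j+k-1}Q_k .
\]
The first operator equals $I$ plus a $\psi$do of order $-1$. The second is a symmetric first-order $\psi$do with principal symbol $q$. Let $\Pi$ be the orthogonal projection onto $\ker\wJ$, a finite dimensional subspace of $C^\infty(\Sigma)$. Then $S=(\wJ^*\wJ+\Pi)^{-1/2}$ is a $\psi$do of order $0$ with principal symbol $1$. Set
\[
\hJ=\wJ S,\qquad \hT=S\wJ^*A\wJ S=\hJ^*A\hJ .
\]
Here $\hJ^*\hJ=I-\Pi$, and $\hJ\hJ^*$ is the orthogonal projection onto the range of $\wJ$. Therefore, on $C^\infty(\Sigma)$,
\[
A\hJ-\hJ\hT=(I-\hJ\hJ^*)A\wJ S=(I-\hJ\hJ^*)RS ,
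\]
and this is of trace class. The identity extends to $D(\hT)$, since $A$ is closed and $C^\infty(\Sigma)$ is a core for $\hT$.
\end{proof}

\begin{corollary}\label{C3.2}
$\sac(\hT)\subset\sac(A)$.
\end{corollary}

\begin{proof}
Pearson's theorem \cite[Th.\ XI.7]{RS79} states that when $A$ and $\hT$ are selfadjoint, $\hJ$ is bounded and $A\hJ-\hJ\hT$ is of trace class, the strong limit $W$ of $e^{itA}\hJ e^{-it\hT}$ for $t\to\infty$ exists on the absolutely continuous subspace of $\hT$. For $w$ in this subspace, $e^{-it\hT}w\to0$ weakly. As $I-\hJ^*\hJ$ is compact, $W$ is isometric there. It intertwines the two unitary groups, so the absolutely continuous part of $\hT$ is unitarily equivalent to a part of $A$.
\end{proof}

\section{Essential spectra}\label{Ess}

In this section and in Section \ref{Ac}, $P$ denotes any symmetric first-order $\psi$do on $\Sigma$ with principal symbol $q$. The results thus apply to both $T$ and $\hT$. The flow of $H_q$ on $T^*\Sigma\setminus0$ is denoted by $\Phi_t$. It is complete, since $q$ is homogeneous of degree $1$.

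We use the semiclassical quantization $\Op_h(a)$ of symbols $a\in C_0^\infty(T^*\Sigma\setminus0)$; see \cite{Z12}. The operator $hP\Op_h(a)$ is a semiclassical $\psi$do with principal symbol $qa$, and $i[P,\Op_h(a)]=\Op_h(H_qa)+O(h)$. Hence, for fixed $t$,
\begin{equation}\label{4.1}
e^{itP}\Op_h(a)e^{-itP}=\Op_h(a\circ\Phi_t)+O(h).
\end{equation}
A bounded family $u_h$ in $L_2(\Sigma)$ is said to {\it concentrate} on a compact set $X\subset T^*\Sigma\setminus0$ if $u_h-\Op_h(a)u_h\to0$ for $h\to0$ whenever $a=1$ near $X$. Such a family tends weakly to $0$, and by \eqref{4.1}, $e^{-itP}u_h$ concentrates on $\Phi_t(X)$. Families concentrating on disjoint sets are asymptotically orthogonal. Moreover, $Bu_h\to0$ when $B$ is a $\psi$do of order $0$ whose wave front set does not meet $X$.

\begin{lemma}\label{L4.1}
Let $q(\rho)=0$ and $\delta>0$. There are unit vectors $u_h\in C^\infty(\Sigma)$, with $\|Pu_h\|=O(1)$, that concentrate on $\Gamma=\{\Phi_s(\rho)\mid|s|\le\delta\}$.
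\end{lemma}

\begin{proof}
Take $\chi\in C_0^\infty(T^*\Sigma\setminus0)$ equal to $1$ near $\rho$, and put $P_h=hP\Op_h(\chi)$. It suffices to find unit vectors $v_h$ with $\|P_hv_h\|=O(h)$ whose semiclassical wave front set lies in a small piece of $\Gamma$ around $\rho$. We can then let $u_h$ be the normalization of $\Op_h(\chi)v_h$.

If $dq(\rho)=0$, we take a Gaussian coherent state at $\rho$ in a coordinate chart. It has width $h^{1/2}$ in position and in frequency, and $q$ vanishes to second order at $\rho$, so $\|P_hv_h\|=O(h)$.

If $dq(\rho)\ne0$, we use the normal form for operators of real principal type \cite[Th.\ 12.3]{Z12}. It states that there are symplectic coordinates $(y,\eta)$ centered at $\rho$ in which $q=\eta_1$, and an elliptic semiclassical Fourier integral operator, quantizing this change of coordinates, that conjugates $P_h$ to $hD_{y_1}$ microlocally near $\rho$. Let $g_h(y')$ be the normalized Gaussian coherent state at the origin in the variables $y'=(y_2,\dots,y_{n-1})$, and let $0\ne a\in C_0^\infty(\R)$ be supported close to $0$. Then $\|hD_{y_1}(a(y_1)g_h(y'))\|=O(h)$. The wave front set of $a(y_1)g_h(y')$ lies in $\{y_1\in\supp a,\ y'=0,\ \eta=0\}$, which corresponds to a piece of $\Gamma$. Transferring this function back and normalizing it, we obtain $v_h$.
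\end{proof}

Let $\mu_h$ be the spectral measure of $u_h$ with respect to $P$. These probability measures have bounded second moments. Along a sequence $h\to0$, to which we restrict from now on, they therefore converge weakly to a probability measure $\mu$. If $f$ is continuous with compact support in $\R\setminus\sess(P)$, then $f(P)$ is compact, so $f(P)u_h\to0$. This shows that
\begin{equation}\label{4.2}
\supp\mu\subset\sess(P).
\end{equation}
On the other hand, the Fourier transform of $\mu$ satisfies
\begin{equation}\label{4.3}
\hat\mu(t)=\lim_{h\to0}(e^{-itP}u_h,u_h)=0\quad\text{when }\Phi_t(\Gamma)\cap\Gamma=\emptyset .
\end{equation}

\begin{theorem}\label{T4.2}
$1^\circ$ $\sess(P)=\emptyset$ if and only if $q$ has no zeros.

$2^\circ$ If $q$ has a zero $\rho$ with $dq(\rho)\ne0$, then $\sess(P)$ is unbounded from above and from below.

$3^\circ$ If $q(\rho)=0$ and $t\mapsto\Phi_t(\rho)$ is injective, then $\supp\mu=\R$, and hence $\sess(P)=\R$.
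\end{theorem}

\begin{proof}
If $q$ has no zeros, $P$ is elliptic and has compact resolvent. Otherwise $\sess(P)\ne\emptyset$ by \eqref{4.2}. This proves $1^\circ$.

In case $2^\circ$ the orbit of $\rho$ is not stationary. For small $\delta$, \eqref{4.3} then shows that $\hat\mu$ vanishes on an interval. If $\supp\mu$ were contained in a half-line, $\hat\mu$ would be the continuous boundary value of a function holomorphic in a half-plane, and it would vanish identically. This contradicts $\hat\mu(0)=1$.

In case $3^\circ$, \eqref{4.3} gives $\hat\mu(t)=0$ for $|t|>2\delta$. So $\mu$ has a density that extends to a nonzero entire function, and its support is all of $\R$.
\end{proof}

At a saddle point there is always a zero of $q$ with $\partial_\xi q\ne0$. To see this, let $\mathcal W=d\nu$ be the Weingarten map, and note that $p=\tr\mathcal W-\mathcal W\eta\cdot\eta$, where $\eta$ is the unit vector dual to $\xi/|\xi|$. At a saddle point, $\tr\mathcal W$ lies strictly between the extreme eigenvalues of $\mathcal W$. Hence $p$ vanishes at some combination $\eta$ of two corresponding eigenvectors. Since this $\eta$ is not an eigenvector, it is not a critical point of $p$ on the unit sphere. In view of Theorem \ref{T2.2} we now have:

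\begin{corollary}\label{C4.3}
$A$ has compact resolvent if and only if $q$ has no zeros. If $\Sigma$ has a saddle point, $\sess(A)$ is unbounded in both directions. If some null bicharacteristic is neither closed nor stationary, $\sess(A)=\R$.
\end{corollary}

For $n=3$, $q$ has no zeros precisely when $\II$ is definite everywhere, that is, when the Gaussian curvature is positive. This completes the proof of 1) and 2).

\section{Perturbations of the interface}\label{Pert}

We now show that closed null bicharacteristics are exceptional. Let $q_t$ be a smooth family of real functions on $T^*\Sigma\setminus0$, homogeneous of degree $1$. Let $\rho(t)$ be a smooth curve with $q_t(\rho(t))=0$ and $dq_t(\rho(t))\ne0$. Denote by $s\mapsto\gamma(t,s)$ the bicharacteristic of $q_t$ that starts at $\rho(t)$, and put
\[
\mathcal R=\{(t,\tau)\mid\tau>0,\ \gamma(t,\tau)=\gamma(t,0)\}.
\]

\begin{lemma}\label{L5.1}
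A point $(t,\tau)\in\mathcal R$ is isolated in $\mathcal R$ if
\begin{equation}\label{5.1}
\int_0^{\tau}(\partial_tq_t)(\gamma(t,s))\,ds\ne0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\xi\cdot dx$ be the canonical one-form, and write $\gamma=(x,\xi)$ in local coordinates. By Euler's identity, $\alpha(\partial_s\gamma)=\xi\cdot\partial_\xi q_t=q_t(\gamma)=0$ for all $t$ and $s$. Differentiation with respect to $t$ gives $\xi\cdot\partial_t\partial_sx=-\partial_t\xi\cdot\partial_sx$. Therefore
\[
\partial_s\bigl(\alpha(\partial_t\gamma)\bigr)=\partial_s\xi\cdot\partial_tx-\partial_t\xi\cdot\partial_sx
=-\partial_xq_t\cdot\partial_tx-\partial_\xi q_t\cdot\partial_t\xi=(\partial_tq_t)(\gamma).
\]
In the last step we used that $q_t(\gamma(t,s))\equiv0$.

Consider $F(t,\tau)=\gamma(t,\tau)-\gamma(t,0)$ in coordinates around the given $\rho(t)$. At the given point, $\partial_\tau F=H_{q_t}$ is nonzero and is annihilated by $\alpha$, whereas $\alpha(\partial_tF)$ equals the integral in \eqref{5.1}. Thus $dF$ is injective there, and the zero of $F$ is isolated.
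\end{proof}

In three dimensions, the passage to parallel surfaces gives \eqref{5.1} for all orbits through saddle points at once.

\begin{theorem}\label{T5.2}
Let $n=3$, and let $\Sigma$ have a point $x_0$ of negative Gaussian curvature. Take $t_0>0$ so small that $\Sigma_t=\{x+t\nu(x)\mid x\in\Sigma\}$ is a smooth family of embedded surfaces in $\Omega$ for $|t|<t_0$. Then the operator with interface $\Sigma_t$ has essential spectrum $\R$ for all but countably many $t\in\,]-t_0,t_0[\,$.
\end{theorem}

\begin{proof}
We identify $\Sigma_t$ with $\Sigma$ by $x\mapsto x+t\nu(x)$. The normal is unchanged, and the two fundamental forms become
\[
g_t(v,v)=|(I+t\mathcal W)v|^2,\qquad \II_t(v,v)=\II(v,v)+t|\mathcal Wv|^2 .
\]
If $v$ spans $\ker\xi$, then $q_t(x,\xi)=|\xi|_t\,\II_t(v,v)/g_t(v,v)$. Consequently,
\begin{equation}\label{5.2}
\partial_tq_t=|\xi|_t\,|\mathcal Wv|^2/g_t(v,v)\ge0\quad\text{on }\{q_t=0\}.
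\end{equation}
The inequality is strict over $x_0$, where $\mathcal W$ is invertible.

The matrices $I+t\mathcal W$ are positive, so $\II_t$ is nondegenerate and indefinite at $x_0$ for every $t$. Its null directions are simple and depend smoothly on $t$. We can therefore choose $\rho(t)$ as above, lying over $x_0$. By \eqref{5.2} and Lemma \ref{L5.1}, every point of $\mathcal R$ is isolated, so $\mathcal R$ is countable. For $t$ outside its projection, the bicharacteristic through $\rho(t)$ is not closed, and Corollary \ref{C4.3} applies.
\end{proof}

In higher dimensions we use a local variation instead. For small real $\varphi\in C^\infty(\Sigma)$, let $\Sigma_\varphi=\{x+\varphi(x)\nu(x)\mid x\in\Sigma\}$. We identify it with $\Sigma$ and denote the function \eqref{1.2} for this hypersurface by $q_\varphi$.

\begin{theorem}\label{T5.3}
Let $n\ge4$, and let $\Sigma$ have a saddle point $x_0$. There is an open neighborhood $\mathcal V$ of $0$ in $C^\infty(\Sigma,\R)$ such that the operator with interface $\Sigma_\varphi$ has essential spectrum $\R$ for all $\varphi$ in a residual subset of $\mathcal V$.
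\end{theorem}

\begin{proof}
By the implicit function theorem, for $\varphi$ in a neighborhood $\mathcal V$ of $0$ there is a point $\rho(\varphi)$ over $x_0$ at which $q_\varphi=0$ and $\partial_\xi q_\varphi\ne0$, depending smoothly on the $2$-jet of $\varphi$ at $x_0$. Let $\mathcal V_l$ be the set of $\varphi\in\mathcal V$ for which the bicharacteristic through $\rho(\varphi)$ has a period, not necessarily minimal, in $[1,l]$. It is closed in $\mathcal V$. By Corollary \ref{C4.3}, it suffices to show that it has no interior points.

Let $\varphi\in\mathcal V_l$, and let $c$ be the projection to $\Sigma$ of the closed orbit. Since $c$ is not constant, there is a smooth function $y$ on $\Sigma$ such that $y\circ c$ is not constant. By Sard's theorem, $y\circ c$ attains a regular value. Over a small interval around this value, $c$ consists of finitely many arcs parametrized by $y$. After passing to a subinterval, any two of them are either identical or disjoint. Hence there is an open set in $\Sigma$ that meets $c$ in a single embedded arc.

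Let $\psi$ be the squared distance to this arc, multiplied by a cutoff function $\chi\ge0$ that has small support in this open set and is positive at some point of the arc. Then $\psi\ge0$, and $\psi$ and $d\psi$ vanish on all of $c$. When $\varphi$ is replaced by $\varphi+t\psi$, the metric and the normal $\nu_\varphi$ are thus unchanged at the points of $c$. The second fundamental form changes there by $-t(\nu\cdot\nu_\varphi)\operatorname{Hess}\psi$, where $\nu\cdot\nu_\varphi>0$. Along the orbit we get
\[
\partial_tq_{\varphi+t\psi}\big|_{t=0}=-(\nu\cdot\nu_\varphi)\,|\xi|\,\tr\bigl(\operatorname{Hess}\psi|_{\ker\xi}\bigr)\le0 .
\]
The inequality is strict where $\chi>0$, since the kernel of the Hessian is then one-dimensional and $\dim\ker\xi\ge2$. So \eqref{5.1} holds at $t=0$ for every period $\tau$. By Lemma \ref{L5.1} and the compactness of $[1,l]$, $\varphi+t\psi\notin\mathcal V_l$ for all small $t\ne0$.
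\end{proof}

\section{Absolutely continuous spectra}\label{Ac}

Let $\cC$ be the zero set of $q$ in $S^*\Sigma=(T^*\Sigma\setminus0)/\R_+$, and let $\phi_t$ be the flow induced by $\Phi_t$ on $S^*\Sigma$. By a {\it trapping region} we mean a relatively open set $\cU\subset\cC$ such that
\begin{equation}\label{6.1}
\overline\cU\ne\cU,\qquad \phi_t(\overline\cU)\subset\cU\quad\text{for all }t>0 .
\end{equation}
No smoothness of $\cC$ is required, and nothing else is assumed about the flow.

We need a variant of the Putnam--Kato theorem on positive commutators that allows a trace class error. It belongs to the circle of ideas of Carey and Pincus \cite{CP76} and Voiculescu \cite{V79}; we include the short proof.

\begin{lemma}\label{L6.1}
Let $X$ and $Y$ be bounded selfadjoint operators in a separable Hilbert space, where $X$ has no absolutely continuous spectrum. If $i[X,Y]=C+E$ with $C\ge0$ and $E$ of trace class, then $C$ is of trace class.
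\end{lemma}

\begin{proof}
We may assume that the space is infinite dimensional. Let $e_1,e_2,\dots$ be an orthonormal basis, and fix $k$. The sum of the spectral measures of $e_1,\dots,e_k$ is singular. So there are finitely many disjoint intervals $I_j$, of total length $<k^{-2}$, whose complement has measure $<k^{-2}$.

Let $\Pi_{k,j}$ be the orthogonal projection onto the span of the vectors $1_{I_j}(X)e_i$, $i\le k$. Then $\Pi_k=\sum_j\Pi_{k,j}$ is a projection of finite rank, and $\|(I-\Pi_k)e_i\|<1/k$ for $i\le k$. With $c_j$ denoting the midpoint of $I_j$, we have
\[
[X,\Pi_{k,j}]=[(X-c_j)1_{I_j}(X),\Pi_{k,j}],
\]
which has trace norm at most $k|I_j|$. Hence $\|[X,\Pi_k]\|_1\le1/k$, and
\[
\tr(\Pi_kC\Pi_k)=\tr(i[\Pi_k,X]Y)-\tr(\Pi_kE)\le\|Y\|/k+\|E\|_1 .
\]
Since $\Pi_k\to I$ strongly and $C\ge0$, it follows that $\tr C\le\|E\|_1$.
\end{proof}

\begin{theorem}\label{T6.2}
If there is a trapping region, then $\sac(P)=\R$ for every symmetric first-order $\psi$do $P$ with principal symbol $q$. Consequently, $\sac(A)=\R$.
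\end{theorem}

\begin{proof}
The last statement follows from the first by Corollary \ref{C3.2}. Assume that $P$ has no absolutely continuous spectrum in some bounded open interval $\mathcal I$, and put $\Pi_{\mathcal I}=1_{\mathcal I}(P)$.

We first note that $E\Pi_{\mathcal I}$ is of trace class whenever $E$ is a $\psi$do of order $0$ with $\WF(E)\cap\cC=\emptyset$. Indeed, $P^n$ is elliptic on $\WF(E)$, so $E=E'P^n+E''$, where $E'$ has order $-n$ and $E''$ is smoothing. Moreover, $P^n\Pi_{\mathcal I}$ is bounded.

Next we construct an observable that is almost monotone under the evolution. The compact sets $\phi_1(\overline\cU)$ and $\cC\setminus\cU$ are disjoint. Choose $g\in C^\infty(S^*\Sigma,[0,1])$ equal to $1$ near the first set and to $0$ near the second. Let $B_0$ be a symmetric $\psi$do of order $0$ with principal symbol $g$, such that $\WF(B_0)\subset\supp g$ and $\WF(I-B_0)\subset\supp(1-g)$. Its essential spectrum lies in $[0,1]$, and the eigenfunctions for eigenvalues outside $[0,1]$ are smooth. After subtracting a smoothing operator of finite rank, we can thus assume that $-\frac12\le B_0\le\frac32$. Put
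\[
B=B_0^2(3I-2B_0),\quad\text{so that}\quad I-B=(I-B_0)^2(I+2B_0).
\]
Then $0\le B\le I$, and
\begin{equation}\label{6.2}
\WF(B)\cap\cC\subset\cU,\qquad \WF(I-B)\cap\phi_1(\overline\cU)=\emptyset .
\end{equation}

Let $U=e^{-iP}$ and $B'=U^*BU$. By Egorov's theorem \cite[Ch.\ 7]{T96}, $B'$ is a $\psi$do of order $0$, and $\WF(I-B')=\phi_{-1}(\WF(I-B))$. In view of \eqref{6.2}, the wave front set of $D=(I-B')B$ does not meet $\cC$. A direct computation gives
\begin{equation}\label{6.3}
B'-B=C+BD-D-D^*,\qquad C=(I-B)B'(I-B)+B(I-B)\ge0 .
\end{equation}
On the other hand, $B'-B=i[P,\overline B]$ with $\overline B=\int_0^1e^{itP}Be^{-itP}\,dt$.

We apply Lemma \ref{L6.1} in the range of $\Pi_{\mathcal I}$, with $X=P\Pi_{\mathcal I}$ and $Y=\Pi_{\mathcal I}\overline B\Pi_{\mathcal I}$. By our first observation, the terms with $D$ and $D^*$ in \eqref{6.3} give trace class contributions. Hence $\Pi_{\mathcal I}C\Pi_{\mathcal I}$ is of trace class. In particular,
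\begin{equation}\label{6.4}
\Pi_{\mathcal I}(B'-B)\Pi_{\mathcal I}\quad\text{is compact.}
\end{equation}

We shall contradict \eqref{6.4} by sending a wave into $\cU$. Let $\rho\in T^*\Sigma\setminus0$ lie over a point $\bar\rho\in\overline\cU\setminus\cU$. By \eqref{6.1}, $\phi_t(\bar\rho)$ belongs to $\cU$ exactly when $t>0$, and it belongs to $\phi_1(\overline\cU)$ for $t\ge1$. In particular, $t\mapsto\Phi_t(\rho)$ is injective. Take $u_h$ from Lemma \ref{L4.1} with $\delta=1$. By \eqref{6.2}, for $h\to0$,
\begin{equation}\label{6.5}
(I-B)e^{-itP}u_h\to0\ \text{ when }t\ge2,\qquad Be^{-itP}u_h\to0\ \text{ when }t\le-1 .
\end{equation}

Let $0\ne f\in C_0^\infty(\mathcal I)$, and write $f(\lambda)=\int b(s)e^{-is\lambda}\,ds$ with $b\in L_1(\R)$. The vectors $v_h=f(P)u_h$ lie in the range of $\Pi_{\mathcal I}$ and tend weakly to $0$. By Theorem \ref{T4.2}\,$3^\circ$,
\[
\|v_h\|^2\to c:=\int|f|^2\,d\mu>0 .
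\]
For integers $j$ we have $U^jv_h=\int b(s)e^{-i(j+s)P}u_h\,ds$. From \eqref{6.5} and dominated convergence we get
\[
\limsup_{h\to0}\|(I-B)U^jv_h\|\le\int_{s<2-j}|b|\,ds,\qquad
\limsup_{h\to0}\|BU^{-j}v_h\|\le\int_{s>j-1}|b|\,ds .
\]
Thus, if $j$ is fixed sufficiently large,
\[
\liminf_{h\to0}\bigl[(BU^jv_h,U^jv_h)-(BU^{-j}v_h,U^{-j}v_h)\bigr]\ge c/2 .
\]
But the expression in brackets equals $\sum_{l=-j}^{j-1}((B'-B)U^lv_h,U^lv_h)$, and each of these terms tends to $0$ by \eqref{6.4}. This contradiction proves the theorem.
\end{proof}

The hypothesis can be verified from a single point of $\Sigma$.

\begin{example}\label{E6.3}
Let $n=3$. Assume that near some point, in suitable Cartesian coordinates, $\Sigma$ is the graph $z=f(x,y)$ of a function
\begin{equation}\label{6.6}
f(x,y)=\tfrac12ky^2+ax^2y+cx^4+\cdots,\qquad a\ne0,\quad 2kc>a^2 .
\end{equation}
The dots stand for terms of weight $\ge5$, where $x$ has weight $1$ and $y$ has weight $2$. Such a point is an elliptic cusp of the Gauss map, in the terminology of \cite{BGM82}. We claim that $\sac(A)=\R$.

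For covectors $\xi=\xi_2(-s,1)$, the kernel is spanned by $(1,s)$. Hence $q$ is a nonvanishing multiple of
\[
F(x,y,s)=f_{xx}+2sf_{xy}+s^2f_{yy}=2ay+12cx^2+4axs+ks^2+\cdots,
\]
where $s$ has weight $1$ and the omitted terms have weight $\ge3$. Since $a\ne0$, $\cC$ is near $(x,y,s)=0$ a smooth surface with coordinates $(x,s)$, on which $y=O(x^2+s^2)$. Hamilton's equations for $\xi_2^2F$ show that on this surface the generator of $\phi_t$ is a nonvanishing multiple of the vector field
\[
\dot x=F_s=4ax+2ks+O(x^2+s^2),\qquad
\dot s=-F_x-sF_y=-24cx-6as+O(x^2+s^2).
\]
The linear part has trace $-2a\ne0$ and determinant $24(2kc-a^2)>0$. So the origin is a hyperbolic sink or source. Since $q$ is even in $\xi$, the map $\xi\mapsto-\xi$ reverses the flow, and one of the two points $\xi=(0,\pm1)$ is a sink. A small sublevel set of a quadratic Lyapunov function at this point is a trapping region, and Theorem \ref{T6.2} applies.

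A hyperbolic sink persists under small perturbations. The conclusion therefore holds for all surfaces in a $C^\infty$-neighborhood of $\Sigma$. Furthermore, a patch of the form \eqref{6.6} can be inserted into any given surface by means of a cutoff function on a disc of radius $r$, at the cost of a change of size $O(r)$ in the $C^1$-norm. The interfaces in $\R^3$ satisfying \eqref{1.4} thus contain a set that is $C^\infty$-open and $C^1$-dense.

For an explicit case, consider the smooth topological sphere
\[
\Sigma=\{(x,y,z)\mid x^4+(y+x^2)^2+z^2=1\}.
\]
Near $(0,0,-1)$ it is given by $z+1=\frac12y^2+x^2y+x^4+\cdots$, so \eqref{6.6} holds with $k=a=c=1$. For this interface, and for every bounded smooth $\Omega$ containing the body it encloses, $\sess(A)=\sac(A)=\R$.
\end{example}

\end{document}
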